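\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fontawesome}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lock}{\text{\faLock}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\bx}[1]{\lceil #1\rceil}
\newcommand{\ub}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ctx}{\kw{ctx}}
\newcommand{\env}{\kw{env}}
\newcommand{\Var}{\kw{Var}}
\newcommand{\var}{\kw{var}}
\newcommand{\rec}{\kw{rec}}
\newcommand{\up}{\kw{up}}
\newcommand{\tm}{\kw{tm}}
\newcommand{\Nat}{\kw{Nat}}
\newcommand{\LF}{\kw{LF}}
\newcommand{\U}{\kw{U}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
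\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\refle}{{\uparrow}}
\newcommand{\reify}{{\downarrow}}

\title{Induction on Higher-Order Abstract Syntax in a Fitch-Style Type Theory:\\
from Presheaves to Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend dependent intuitionistic K, a Fitch-style modal version of
Martin-L\"of type theory, by a dependent recursor for higher-order abstract
syntax (HOAS). The syntax may be given by any LF signature, of any order and
with any type dependencies. Binding is represented by the ordinary function
space of the theory, which also serves for recursion and for computing types.
We prove that every term has a unique normal form. Hence definitional equality
is decidable, closed numbers are numerals, and the closed terms of a contextual
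type correspond exactly to canonical LF terms. This answers the question of Hu,
Pientka and Sch\"opp whether dependent intuitionistic K can support recursion on
HOAS. The proof is a gluing construction over a category of normal forms in
which LF contexts are representable, so that the Yoneda lemma supplies the
subterms for the recursive calls.
\end{abstract}

\section{Introduction}

Can a dependent type theory use a single function space both to represent
binding and to reason about the resulting syntax by induction? Higher-order
abstract syntax~\cite{PE88} represents binders by functions. In the logical
framework LF~\cite{HHP93}, the untyped $\lambda$-calculus is given by
\[
 \tm:\kw{type}\qquad
 \kw{app}:(m:\tm,\ n:\tm)\to\tm\qquad
 \kw{lam}:(f:\tm\to\tm)\to\tm .
\]
This encoding is faithful because an LF function cannot inspect its argument.
For the same reason, LF has no induction over $\tm$. With an ordinary eliminator
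for $\tm$, we could apply $\kw{lam}$ to functions that represent no term.

Despeyroux, Pfenning and Sch\"urmann~\cite{SDP01} resolved this conflict for
simple types by allowing recursion only on terms that a modality $\Box$
certifies to be closed. Despeyroux and Leleu~\cite{DL99} proposed a dependently
typed variant, and Hofmann~\cite{Hof99} explained the modality in presheaves.
Contextual types~\cite{NPP08,Pie08} record the free variables of a term and so
make it possible to state induction hypotheses for open terms~\cite{PA15}. This
line of work led to \textsc{Cocon}~\cite{PTAFZ19}, which has universes and
dependent recursion and is proved normalising for recursion over $\tm$.
However, \textsc{Cocon} consists of two languages, and its function space for
binding is that of LF. The more recent \textsc{DeLaM}~\cite{HP25} analyses the
code of Martin-L\"of type theory, but it treats code as static syntax in a
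separate layer.

Hu, Pientka and Sch\"opp~\cite{HPS22} interpret variants of \textsc{Cocon} in
Hofmann's presheaves. They also translate the recursor-free fragment into the
dependent intuitionistic K of Birkedal et al.~\cite{BCMMPS20}, where the two
function spaces become one. They leave open whether this type theory can be
extended by recursion on HOAS.

In this paper, we show that it can, for every LF signature. Our theory has
universes, first-class contexts, and a recursor that eliminates into any
universe and computes on open terms. The whole theory is available under the
modality. For example, the argument of $\kw{lam}$ may be defined by recursion on
a number. We prove unique normal forms (Theorem~\ref{thm:nf}), decidability of
definitional equality (Corollary~\ref{cor:dec}), and canonicity and adequacy
(Theorem~\ref{thm:adequacy}). To our knowledge, this is the first normalisation
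theorem for a type theory with universes in which HOAS and its induction
principle share one function space.

Our proof follows the gluing proofs of normalisation by Altenkirch and
Kaposi~\cite{AK16} and Coquand~\cite{Coq19}. Normalisation is also known for
several modal dependent type theories without HOAS
recursion~\cite{GSB19,Gra22,HJP23}. The recursor causes two new problems. First,
when it finds $\kw{app}(M,N)$ under a binder $\lambda\gamma$, it must pass the
\emph{functions} $\lambda\gamma.M$ and $\lambda\gamma.N$ to a branch. But
evaluation has only produced their values at one generic argument, and over the
usual category of renamings these values do not determine functions. We
therefore add a second kind of variable, for which normal forms may be
substituted. This brings the representability argument of Hofmann~\cite{Hof99}
and Fiore, Plotkin and Turi~\cite{FPT99} into the normalisation model. Second,
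with dependent signatures, a branch has the right semantic type only if certain
indices have the same normal form, and uniqueness of normal forms is not yet
available. We maintain these equalities as an invariant, by typing part of the
normal forms in the manner of canonical LF~\cite{WCPW02,HL07}.

Sections~\ref{sec:lf} and~\ref{sec:theory} define the theory.
Section~\ref{sec:nf} constructs the category of normal forms, and
Section~\ref{sec:model} interprets the theory over it. We draw the consequences
in Section~\ref{sec:norm} and return to Hofmann's model in
Section~\ref{sec:hofmann}. The metatheory is set theory with Grothendieck
universes $\mathcal V_0\in\mathcal V_1\in\dots\in\mathcal V_\omega$.

\section{Signatures for Higher-Order Abstract Syntax}\label{sec:lf}

We use LF in canonical form~\cite{WCPW02,HL07}, with arguments collected in
tuples:
\[
\begin{array}{ll@{\qquad}ll}
\text{types} & A::=\Theta\to P & \text{terms} & N::=\vec\xi.\,M\\
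\text{atoms} & P::=a(\theta) & \text{objects} & M::=H(\theta)\\
\text{telescopes} & \Theta::=\cdot\mid\Theta,\xi{:}A & \text{heads} & H::=\xi\mid o\\
\text{tuples} & \theta::=()\mid(\theta,N)
\end{array}
\]
A \emph{signature} is a finite list of declarations of \emph{sorts}
$a:\Theta_a\to\kw{type}$ and \emph{operators} $o:A_o$, each well formed over the
preceding ones. We fix one signature for the whole paper. In examples, we write
$P$ for $\cdot\to P$.

The \emph{shape} of $(\xi_1{:}A_1,\dots,\xi_r{:}A_r)\to a(\theta)$ is the simple
type $(\tau_1,\dots,\tau_r)\to a$, where $\tau_i$ is the shape of $A_i$. Terms
are long $\beta\eta$-normal forms of their shapes. The substitution $J[\theta]$
in an expression $J$ substitutes and then normalises, as in the simply typed
$\lambda$-calculus. We write $\eta H$ for the $\eta$-expansion of a head, and
$g_\Theta$ for the \emph{generic tuple} of the $\eta$-expanded variables of
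$\Theta$. Substitution is associative, and generic tuples are its identities.
The typing rules are as follows.
\begin{itemize}
\item[(L1)] A telescope is well formed if each of its types is well formed over
the preceding variables. The type $\Theta\to a(\theta)$ is well formed if
$\Theta$ is, and $\theta\in\Theta_a$ over $\Theta$.
\item[(L2)] We have $()\in\cdot$. We have $(\theta,N)\in(\Theta,\xi{:}A)$ if
$\theta\in\Theta$ and $N\in A[\theta]$.
\item[(L3)] We have $\vec\xi.M\in\Theta\to P$ if this type is well formed and
$M\in P$ over $\Theta$, where $\vec\xi$ are the variables of $\Theta$.
\item[(L4)] We have $H(\theta)\in P[\theta]$ if $H$ has type $\Theta\to P$ and
$\theta\in\Theta$.
\end{itemize}

A recursor needs a branch for each kind of head. In a context with
$f:\tm\to\tm$, for instance, the object $f(x)$ is not covered by branches for
$\kw{app}$, $\kw{lam}$ and variables of type $\tm$. In the spirit of context
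schemas~\cite{Pie08}, we therefore fix a finite set $S$ of shapes for the
variables that a context may contain. We require the following closure property.
If $(\tau_1,\dots,\tau_r)\to a$ belongs to $S$ or is the shape of an operator,
then the argument shapes of each $\tau_i$ belong to $S$. Every finite set of
shapes can be enlarged to such a set. For the $\lambda$-calculus, we can take
$S=\{\tm\}$.

\section{A Fitch-Style Contextual Type Theory}\label{sec:theory}

We present the type theory as a generalised algebraic theory~\cite{Car86} that
extends categories with families. Its syntax is the initial model $\II$, so
equality of terms means definitional equality. We write variables by name. All
operations are stable under substitution.

\subsection{Dependent Intuitionistic K}\label{sec:k}

Types have levels $i\in\mathbb N$. There is a universe $\U_i$ of level $i+1$,
with a natural bijection between its terms and the types of level $i$, which we
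leave implicit. There are function types $(x:X)\to Y$ and pair types
$(x:X)\times Y$ at the maximum of the two levels, and a unit type $1$, all with
$\beta$- and $\eta$-laws. There are natural numbers and intensional identity
types, with dependent eliminators into all levels.

The modality is a dependent right adjoint~\cite{BCMMPS20}. Thus
$\Gamma\mapsto(\Gamma,\lock)$ is a functor on contexts, and we have
\[
\frac{\Gamma,\lock\vdash X:\U_i}{\Gamma\vdash\Box X:\U_i}\qquad
\frac{\Gamma,\lock\vdash t:X}{\Gamma\vdash\bx t:\Box X}\qquad
\frac{\Gamma\vdash t:\Box X}{\Gamma,\lock\vdash\ub t:X}\qquad
\ub{\bx t}=t\qquad\bx{\ub t}=t .
\]
By weakening, $\ub t$ can be used in any extension of $\Gamma,\lock$ by
variables. Modalities may be nested to any depth.

\subsection{The Signature}

We read an LF telescope as a left-nested pair type starting from $1$, and
$\Theta\to P$ as a function type. For each declaration of the signature, we add
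a constant $a:\Theta_a\to\U_0$ or $o:A_o$. The readings of well-formed LF
expressions are well typed, since LF substitution agrees with ordinary
substitution up to $\beta\eta$.

We also need codes for LF types. They can be defined without new rules. By
recursion on the shape $\tau=(\tau_1,\dots,\tau_r)\to a$, we define a closed type
$\LF_\tau:\U_0$ together with a decoding into $\U_0$. It is an iterated pair type
with $r+1$ components. The $i$-th component is a function that sends
$(\xi_1,\dots,\xi_{i-1})$ to a code $A_i:\LF_{\tau_i}$. The last one is a
function that sends $(\xi_1,\dots,\xi_r)$ to some $\theta:\Theta_a$. Here each
$\xi_j$ ranges over the decoding of $A_j$. We write such a code as
\[
 (\xi_1{:}A_1,\dots,\xi_r{:}A_r)\to a(\theta),
\]
and its decoding is the function type with the same notation. By the
$\eta$-laws, every term of $\LF_\tau$ has this form. We leave decoding implicit.

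\subsection{Contexts and Contextual Types}

There is a type $\ctx:\U_0$ of contexts. A context determines a type of
environments on the other side of a lock:
\[
\frac{\Gamma\vdash\psi:\ctx}{\Gamma,\lock\vdash\env\,\psi:\U_0}
\]
Contextual types and contextual objects are then abbreviations:
\[
 [\psi\vdash X]:=\Box\big((\gamma:\env\,\psi)\to X\big),\qquad
 \bx{\gamma\vdash t}:=\bx{\lambda\gamma.\,t}.
\]
The constructors of $\ctx$ are $\varepsilon$ and $\psi.A$, for $\tau\in S$ and
$A:[\psi\vdash\LF_\tau]$. They satisfy
\[
 \env\,\varepsilon=1,\qquad \env(\psi.A)=(\gamma:\env\,\psi)\times\ub A\gamma .
\]
We write $c^+:=\bx{\gamma\vdash\ub c(\pi_1\gamma)}$ for the weakening of a
contextual object from $\psi$ to $\psi.A$.

For $\tau\in S$ and $A:[\psi\vdash\LF_\tau]$, there is a type $\Var(\psi,A):\U_0$
of variables. It plays the role of $\vdash_v$ in~\cite{HPS22}. For
$p:\Var(\psi,A)$, we have
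\begin{gather*}
 \kw{top}:\Var(\psi.A,A^+),\qquad \kw{pop}\,p:\Var(\psi.A',A^+),\qquad
 \var\,p:[\psi\vdash\ub A\gamma],\\
 \var\,\kw{top}=\bx{\gamma\vdash\pi_2\gamma},\qquad
 \var(\kw{pop}\,p)=(\var\,p)^+ .
\end{gather*}
The type $\ctx$ and the families $\Var$, with constructors $\kw{top}$ and
$\kw{pop}$, have the usual dependent eliminators and computation rules.

\subsection{The Recursor}

For each sort $a$, let $\kw{Jdg}_a$ be the type of triples
\[
 \psi:\ctx,\qquad \iota:[\psi\vdash\Theta_a],\qquad c:[\psi\vdash a(\ub\iota\gamma)].
\]
We write $\langle\psi;\gamma\vdash t:a(\theta)\rangle$ for the triple
$(\psi,\bx{\gamma\vdash\theta},\bx{\gamma\vdash t})$. The recursor is mutual over
all sorts. It takes a motive $C_a:\kw{Jdg}_a\to\U_i$ for each of them. We omit
the subscript $a$ from now on.

To state the branches, let $\psi:\ctx$. In the context
$\Gamma,\lock,\gamma:\env\,\psi$, suppose that we have a code
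$(\xi_1{:}A_1,\dots,\xi_r{:}A_r)\to P$ with $A_k=\Theta_k\to P_k$, and a term $h$
of this type. For $s:[\psi\vdash(\xi_1{:}A_1,\dots,\xi_r{:}A_r)]$, put
$\theta=\ub s\gamma$ and
\begin{align*}
 \kw{node}(h,s)&:=\langle\psi;\ \gamma\vdash h\,\theta:P[\theta]\rangle,\\
 \kw{arg}_k(s)&:=\langle\psi.\Theta_k[\theta];\ (\gamma,\vec y)\vdash\theta_k\,\vec y:P_k[\theta]\rangle,\\
 \kw{Step}(h)&:=(s:\_)\to C(\kw{arg}_1(s))\to\dots\to C(\kw{arg}_r(s))\to C(\kw{node}(h,s)).
\end{align*}
Here $\psi.\Theta_k[\theta]$ adds the entries of $\Theta_k[\theta]$ one at a
time, and $(\gamma,\vec y)$ is a pattern for its environments. For the heads $h$
used below, the closure property of $S$ ensures that this is a context. There is
one branch for each operator $o$ and one for each $\tau\in S$:
\begin{align*}
 b_o&:(\psi:\ctx)\to\kw{Step}(o),\\
 b_\tau&:(\psi:\ctx)\to(A:[\psi\vdash\LF_\tau])\to(p:\Var(\psi,A))\to\kw{Step}(\ub{\var\,p}\gamma).
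\end{align*}
Given motives and branches, the recursor provides $\rec\,j:C\,j$ for every
$j:\kw{Jdg}_a$. Its equations are
\begin{align}
 \rec(\kw{node}(o,s))&=b_o\ \psi\ s\ (\rec(\kw{arg}_1(s)))\cdots(\rec(\kw{arg}_r(s))),\label{eq:op}\\
 \rec(\kw{node}(\ub{\var\,p}\gamma,s))&=b_\tau\ \psi\ A\ p\ s\ (\rec(\kw{arg}_1(s)))\cdots(\rec(\kw{arg}_r(s))).\label{eq:var}
\end{align}
This completes the definition of the theory.

For example, the motive $\Nat$ gives a function $\kw{size}$ that counts the nodes
of a $\lambda$-term. For variables $\psi$, $u$ and $v$, we have the definitional
equality
\[
 \kw{size}\,\bx{\gamma\vdash\kw{app}(\ub u\gamma,\ub v\gamma)}
 =\kw{suc}(\kw{size}\,u+\kw{size}\,v).
\]
Terms may also be built by computation under a binder. For $n:\Box\Nat$, let
\[
 \kw{pow}\,n:=\bx{\gamma\vdash\kw{lam}(\lambda x.\ \kw{iterate}\ \ub n\ (\lambda y.\,\kw{app}(x,y))\ x)}:[\varepsilon\vdash\tm].
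\]
Then $\kw{size}(\kw{pow}\,\bx 2)=6$. If $n$ is a variable, the recursor passes
through $\kw{lam}$ and then stops.

\section{A Category of Normal Forms}\label{sec:nf}

We now define the base category of our model. Its objects are called
\emph{worlds}. Worlds, the trees that serve as normal forms, and their
denotations $|{-}|$ in $\II$ are defined by one simultaneous induction. Trees are
finite and are identified only up to renaming of bound variables.

\subsection{Worlds and Trees}

Worlds are given by
\[
 w::=\cdot\ \mid\ w,\lock\ \mid\ w,x{:}X\ \mid\ w,\xi{:}A\ \mid\ w,\gamma{:}\env(m).
\]
A world denotes the evident context $|w|$. An \emph{ordinary variable} $x$ has a
type $X$ of $\II$ in context $|w|$. The types of \emph{object variables} $\xi$
and \emph{environment variables} $\gamma$ are well-formed trees. A variable is
\emph{visible} if no lock follows it. If $w$ contains a lock, then $w^-$ is the
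part before the last lock.

The trees extend the grammar of Section~\ref{sec:lf} as follows:
\[
\begin{array}{lrcl}
\text{neutrals}&m,q&::=&x\mid m\,n\mid\pi_1m\mid\pi_2m\mid\ub m\mid\kw{elim}(\vec n;m)\mid\rec(\vec n;K,P,M)\\
\text{normal types}&D&::=&(x:D)\to D\mid(x:D)\times D\mid1\mid\Box D\mid\ctx\mid B\\
\text{base types}&B&::=&\U_i\mid\Nat\mid\kw{Id}(D,n,n)\mid\Var(K,A)\mid\env(m)\mid P\mid\up(\U_i;m)\\
\text{normal forms}&n&::=&\lambda x.n\mid(n,n)\mid()\mid\bx n\mid\kw{refl}\mid\up(B;m)\mid D\mid\nu\mid K\mid p\mid M\mid\gamma\\
\text{numerals}&\nu&::=&0\mid\kw{suc}\,\nu\mid\up(\Nat;m)\\
\text{contexts}&K&::=&\cdot\mid\gamma{:}\env(m)\mid K,\xi{:}A\\
\text{positions}&p&::=&\kw{top}\mid\kw{pop}\,p\mid\up(\Var(K,A);q)\\
\text{objects}&M&::=&H(\theta)\mid\up(P;m)\\
\text{heads}&H&::=&\xi\mid o\mid\var(K,A,q;e)
\end{array}
\]
The node $\kw{elim}$ stands for the eliminator of $\Nat$, $\kw{Id}$, $\ctx$ or
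$\Var$, with major premise $m$ and remaining arguments $\vec n$. In $\rec$, the
trees $\vec n$ are the motives and branches. The node $\up(B;m)$ denotes $|m|$,
which must have type $|B|$.

Every node for an operation of Section~\ref{sec:k} is labelled with normal forms
of its implicit arguments. For instance, $m\,n$ is labelled with the domain and
codomain of $m$. The nodes $\kw{top}$ and $\kw{pop}$ are labelled with their
contexts and types. We do not display these labels. They ensure that a tree
determines its denotation, which is obtained by applying the operation of each
node to the denotations of its subtrees.

A tree is well formed in $w$ if its subtrees are well formed, their denotations
have the types that the operation requires, and the conditions below hold. A
variable must be visible where it occurs. The subtrees of $\Box D$ and $\bx n$
live in $w,\lock$. In $\ub m$ and $\env(m)$, the tree $m$ lives in $w^-$.

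Object types, telescopes, tuples, terms and objects obey (L1)--(L4), over the
visible object variables of $w$. Each judgement $J\in A$, and likewise
$J\in P$ or $J\in\Theta$, has two further premises: its right-hand side is well
formed, and $|J|$ has the type that it denotes. It is essential that
(L1)--(L4), and the following rules, compare types \emph{as trees} and not merely
by their denotations.
\begin{itemize}
\item[(N1)] We have $\up(P;m)\in P$.
\item[(N2)] A context $K$ of $w$ is a list of declarations such that $w,\lock,K$
is a world and all object variables of $K$ have shapes in $S$. Tuples $e\in K$
are defined as in (L2), in any world $u$ with $u^-=w$. If $K$ begins with
$\gamma{:}\env(m)$, then a tuple does not begin with $()$. It begins with a
visible variable declared with type $\env(m)$, or with some $\up(\env(m);m')$.
\item[(N3)] The type $\Var(K,A)$ requires $A$ to be a type in $w,\lock,K$ with
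shape in $S$. We have $\kw{top}\in\Var((K,\xi{:}A),A)$ and
$\up(\Var(K,A);q)\in\Var(K,A)$. If $p\in\Var(K,A)$, then
$\kw{pop}\,p\in\Var((K,\xi{:}A'),A)$.
\item[(N4)] The head $\var(K,A,q;e)$ has type $A[e]$ if $q$ is a neutral of type
$\Var(K,A)$ in $w^-$ and $e\in K$ in $w$. It denotes $\ub{\var\,|q|}\,|e|$.
\item[(N5)] The neutral $\rec(\vec n;K,P,M)$ requires that $M\in P$ in
$w,\lock,K$ and that $M$ is stuck, as defined below.
\end{itemize}

The generic tuple $g_K$ is defined as for telescopes, and begins with $\gamma$ if
$K$ does. By the $\eta$-laws, $|g_K|$ gives an isomorphism between
$|w,\lock,K|$ and $|w|,\lock,\gamma:\env\,|K|$. So a term $t$ in the former
context determines a contextual object $\bx{K\vdash t}$. The three kinds of
context denote $\varepsilon$, $|m|$ and $|K|.\bx{K\vdash|A|}$, where $A$ is read
as a code. In the same way, $(K,P,M)$ denotes a term of $\kw{Jdg}_a$.

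A \emph{prefix} of $K$ is obtained by deleting zero or more object variables from
its right end. A head in $w,\lock,K$ is \emph{rigid} if it is an operator, an
object variable of $K$, or of the form $\var(K',A,q;g_{K_0})$ for a prefix $K_0$
of $K$. An object in $w,\lock,K$ is \emph{stuck} unless it is $H(\theta)$ with
$H$ rigid.

\subsection{Substitution}

A \emph{morphism} $\rho:w'\to w$ is a substitution of trees for the variables of
$w$. It is defined by recursion on $w$.
\begin{itemize}
\item There is one morphism $w'\to\cdot$ if $w'$ has no lock, and none otherwise.
\item A morphism $w'\to(w,\lock)$ is a morphism $w'^-\to w$.
\item A morphism $w'\to(w,x{:}X)$ is a morphism $\rho:w'\to w$ with a visible
ordinary variable of $w'$ of type $X[|\rho|]$.
\item A morphism $w'\to(w,\xi{:}A)$ is a morphism $\rho:w'\to w$ with a term
$N\in A[\rho]$ in $w'$.
\item A morphism $w'\to(w,\gamma{:}\env(m))$ is a morphism $\rho:w'\to w$ with a
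tuple $e\in(\gamma{:}\env(m[\rho]))$ in $w'$.
\end{itemize}
Thus ordinary variables can only be renamed, while the others can be
instantiated. A morphism denotes a substitution $|\rho|:|w'|\to|w|$. In the case
of a lock, we apply the lock functor and then weaken. Morphisms preserve the
number of locks, and if there is a lock they restrict to morphisms
$\rho^-:w'^-\to w^-$.

To define $J[\rho]$, regard trees as long normal forms of the simply typed
$\lambda$-calculus. Object variables have their shapes as types, and objects have
their sorts. All trees other than objects, heads, terms and tuples have one
further base type. All new nodes are constants, and their binders are
$\lambda$-abstractions. Then $J[\rho]$ is substitution followed by
normalisation. As before, it is associative and has identities.

\begin{lemma}\label{lem:subst}
The following hold.
\begin{enumerate}
\item Let $M$ be an object in $w,\lock,K$ and let $\rho:w'\to w$. Then $M$ is
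stuck if and only if $M[\rho]$ is stuck with respect to $K[\rho]$.
\item If $\xi{:}A$ is visible, then $\eta\xi\in A'$ holds if and only if $A'=A$.
\item Every morphism $\rho$ preserves all the judgements above, and
$|J[\rho]|=|J|[|\rho|]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the variables of $w$ are not visible in $w,\lock,K$. They can therefore
occur in $M$ only below a node $\up$ or $\var$. So $\rho$ changes neither the
root of $M$ nor the kind of its head. It fixes any tuple $e$ that contains no
such node, and a tuple that contains one still does so afterwards. Generic tuples
contain none. Hence rigidity of a head $\var(K',A,q;e)$ is preserved and
reflected.

The rest follows the metatheory of canonical LF~\cite{WCPW02,HL07}. An induction
on derivations, using (1) for (N5), first shows that the judgements are preserved
by weakening and renaming.

We prove (2) by induction on the shape. Let $A=\Theta\to P$ and
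$A'=\Theta'\to P'$, with the same bound variables. By (L3) and (L4), the
judgement $\eta\xi\in A'$ says that $g_{\Theta'}\in\Theta$ and $P'=P$. By the
induction hypothesis for each entry, the first condition is equivalent to
$\Theta'=\Theta$. The premises on denotations hold by the $\eta$-laws.

For (3), let $d$ be the largest size of the shape of an object variable that
$\rho$ does not send to an $\eta$-expanded variable, or $0$ if there is none. We
use induction on $d$, and then on the derivation. Going under a binder does not
change $d$. Consider $\xi(\theta)$ with $\xi:\Theta\to P$. The inner hypothesis
gives $\theta[\rho]\in\Theta[\rho]$. If $\rho(\xi)=\eta\xi'$, then $\xi'$ has
type $(\Theta\to P)[\rho]$ by (2), and we apply (L4). Otherwise
$\rho(\xi)=\vec\xi.M'$, and the result is $M'[\theta[\rho]]$. The variables of
$\Theta$ have smaller shapes than $\xi$, so the outer hypothesis applies. The
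denotations agree by $\beta$. The cases of ordinary and environment variables
hold by the definition of morphisms. In every other case the root is unchanged,
and we apply the same rule again. Comparisons of trees survive because
substitution is associative, and (N5) survives by (1).
\end{proof}

Hence worlds and morphisms form a small category $\WW$, on which neutrals and
normal forms are presheaves. Part (3) also shows, by induction on LF derivations,
that well-formed LF expressions satisfy the additional premises and are
well-formed trees.

Each position $p\in\Var(K,A)$ determines a head of type $A$ in $w,\lock,K$:
\[
 \kw{hd}(\kw{top})=\text{the last variable of }K,\qquad
 \kw{hd}(\kw{pop}\,p)=\kw{hd}(p),
\]
\[
 \kw{hd}(\up(\Var(K,A);q))=\var(K,A,q;g_K).
\]

\begin{lemma}\label{lem:heads}
The map $\kw{hd}$ is natural in $w$. It is a bijection from the positions in
$\Var(K,A)$ to the rigid heads of type $A$ that are not operators.
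\end{lemma}
\begin{proof}
Naturality is immediate. A variable of $K$ that is followed by $k$ declarations
is the image of $\kw{pop}^k\,\kw{top}$ and of no other position. Consider a head
$\var(K',A',q;g_{K_0})$, where $K_0$ omits $k$ variables of $K$. By (N4) we have
$g_{K_0}\in K'$. By (N2), the contexts $K'$ and $K_0$ begin in the same way, with
the same neutral if there is one. By Lemma~\ref{lem:subst}(2), their remaining
entries agree as well. So $K'=K_0$, and the head has type $A'$. Its unique
preimage is $\kw{pop}^k\,\up(\Var(K_0,A');q)$.
\end{proof}

\section{Interpreting the Type Theory}\label{sec:model}

We now glue $\II$ with presheaves on $\WW$. We write $X[\rho]$ for $X[|\rho|]$.

\subsection{Interpreting Dependent Intuitionistic K}

\begin{definition}
Let $X$ be a type of level $i$ in $|w|$. A \emph{semantic type} $\X$ at $w$ over
$X$ consists of the following data:
\begin{enumerate}
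\item for each $\rho:w'\to w$, a set $\X(\rho)\in\mathcal V_i$ of \emph{values},
with functorial restriction maps;
\item natural maps that give each $v\in\X(\rho)$ a denotation $|v|$ of type
$X[\rho]$;
\item a normal type $\reify\X$ that denotes $X$;
\item natural maps $\refle$ from neutrals of type $X[\rho]$ to $\X(\rho)$, and
$\reify$ from $\X(\rho)$ to normal forms of type $X[\rho]$, both of which
preserve denotations.
\end{enumerate}
Semantic types are restricted along morphisms by precomposition. A value
\emph{at $w$} is an element of $\X(\mathrm{id})$. A \emph{family} $\Y$ over $\X$
consists of a type $Y$ over $X$ and, naturally in $\rho$ and $v\in\X(\rho)$, a
semantic type $\Y(v)$ over $Y[\rho,|v|]$.
\end{definition}

We define the type formers as follows. In each case, the hidden labels of a tree
are obtained by applying $\reify$ to the data at hand.
\begin{itemize}
\item A value of $\Pi(\X,\Y)$ is a term $f$ together with a natural operation.
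After any further restriction, this operation sends a value $v$ of $\X$ to a
value $f\cdot v$ of $\Y(v)$ that denotes $f\,|v|$. We put
$\refle m\cdot v=\refle(m\,\reify v)$ and
$\reify f=\lambda x.\,\reify(f\cdot\refle x)$, where $x$ is a new ordinary
variable. The normal type is $(x:\reify\X)\to\reify\Y(\refle x)$.
\item A value of $\Sigma(\X,\Y)$ is a dependent pair of values. We put
$\refle m=(\refle\pi_1m,\refle\pi_2m)$ and
$\reify(v,v')=(\reify v,\reify v')$. The normal type is formed as for $\Pi$. The
unit type has one value, with normal form $()$.
\item The values of $\U_i$ are the semantic types of level $i$, and $\reify$
takes the normal type. The semantic type $\refle m$ has the neutrals of type
$|m|$ as values. Its normal type is $B=\up(\U_i;m)$, its $\refle$ is the
identity, and $\reify m'=\up(B;m')$.
\item The values of $\Nat$ are the numerals. We put $\refle m=\up(\Nat;m)$, and
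$\reify$ is the identity.
\item The values of $\kw{Id}(\X,v,v')$ are the neutrals of this type, together
with $\kw{refl}$ wherever the restrictions of $v$ and $v'$ are equal. The normal
type is $B=\kw{Id}(\reify\X,\reify v,\reify v')$. We put $\refle m=m$,
$\reify m=\up(B;m)$ and $\reify\kw{refl}=\kw{refl}$.
\item For $\X$ at $w,\lock$, the values of $\Box\X$ at $\rho$ are the values $v$
of $\X$ at $(\rho,\lock)$, now with denotation $\bx{|v|}$. The normal type is
$\Box\reify\X$. We define $\refle m$ as $\refle_\X\ub m$ and $\reify v$ as
$\bx{\reify_\X v}$.
\end{itemize}

A \emph{glued context} is a context $\Gamma$ of $\II$ with a presheaf
$\Gamma^\bullet$ on $\WW$ and a natural map that sends
$\sigma\in\Gamma^\bullet(w)$ to a substitution $|\sigma|:|w|\to\Gamma$. A glued
substitution is a substitution together with a natural transformation over it. A
glued type is a type $X$ in $\Gamma$ with a natural assignment of semantic types
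$X^\bullet(\sigma)$ over $X[|\sigma|]$. A glued term is a term $t$ with a natural
assignment of values $t^\bullet(\sigma)$ that denote $t[|\sigma|]$. The empty
context has the terminal presheaf, and context extension pairs $\sigma$ with a
value. Type formers act pointwise, with the exception of $\Box$.

Abstraction is given by $(\lambda x.t)^\bullet(\sigma)\cdot v=t^\bullet(\sigma,v)$,
where $\sigma$ is restricted to the world of $v$. Application, pairs, projections
and constructors act on values in the evident way. The eliminators of $\Nat$ and
$\kw{Id}$ are defined by recursion on values. On a constructor, they use the
corresponding branch. On a neutral $m$, they return $\refle\kw{elim}(\vec n;m)$,
where $\vec n$ results from applying $\reify$ to the other arguments. Apart from
the labels, these are the usual clauses~\cite{Coq19}. Each equation to be checked
consists of an equation of $\II$ and an equation between values, and the latter
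holds by unfolding the definitions.

For the lock, put $(\Gamma,\lock)^\bullet(w)=\Gamma^\bullet(w^-)$, and let this
set be empty if $w$ has no lock. The element $\sigma$ denotes the image of
$|\sigma|$ under the lock functor, composed with weakening. This is functorial in
$\Gamma$. We define
\[
 (\Box X)^\bullet(w,\sigma)=\Box\big(X^\bullet((w,\lock),\sigma)\big),\qquad
 \bx t^\bullet(w,\sigma)=t^\bullet((w,\lock),\sigma).
\]
Conversely, $\ub t^\bullet(w,\sigma)$ is $t^\bullet(w^-,\sigma)$ restricted along
the weakening $w\to(w^-,\lock)$. This weakening is the identity on $w^-$. By
naturality, a glued term over $\Gamma,\lock$ is therefore determined by its
components at worlds that end in a lock. So the two operations are mutually
inverse. They commute with substitution by construction.

\subsection{Representable Types}

For an atom $P$, let $\R P$ be the semantic type whose values at $\rho$ are the
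objects $M\in P[\rho]$. Its normal type is $P$, we put
$\refle m=\up(P[\rho];m)$, and $\reify$ is the identity. We define
$\R(\env(m))$ in the same way, with the tuples in $(\gamma{:}\env(m[\rho]))$ as
values.

The next lemma is the reason for the choice of $\WW$. In it, $K$ may be a
telescope of the world $u$, or a context of $u^-$. In the second case, we read
$K$ as the type $\env\,|K|$.

\begin{lemma}\label{lem:rep}
For every object type $A$ and every such $K$, there are semantic types $\R A$ and
$\R K$ at $u$, compatible with restriction, with the following properties.
\begin{enumerate}
\item Their values are in natural bijection with the terms $N\in A$ and the
tuples $e\in K$, respectively. These bijections preserve denotations.
\item For every family $\Y$ over $\R K$, the map $f\mapsto f\cdot g_K$ is a
natural bijection from the values of $\Pi(\R K,\Y)$ at $u$ to the values of
$\Y(g_K)$ at $u,K$. The preimage of $v$ sends $e$ to $v[e]$.
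\end{enumerate}
\end{lemma}
\begin{proof}
We first derive (2) from (1). By definition, a morphism $u'\to(u,K)$ is a pair of
a morphism $\rho:u'\to u$ and a tuple $e\in K[\rho]$. It sends $g_K$ to $e$.
Naturality therefore forces $f\cdot e=(f\cdot g_K)[\rho,e]$. Conversely, for any
$v$ the assignment $e\mapsto v[\rho,e]$ is natural. By the $\eta$-laws, there is
exactly one term $f$ with $f\,|g_K|=|v|$. Substituting $(\rho,e)$ in this
equation shows that $v[\rho,e]$ has the required denotation.

We now define the semantic types and prove (1) by induction on shapes:
\begin{gather*}
 \R(\cdot)=1,\qquad \R(\gamma{:}\env(m))=\R(\env(m)),\qquad
 \R(K,\xi{:}A)=\Sigma(\R K,\ e\mapsto\R(A[e])),\\
 \R(\Theta\to P)=\Pi(\R\Theta,\ \theta\mapsto\R(P[\theta])).
\end{gather*}
These are families by Lemma~\ref{lem:subst}(3), and substitution does not change
shapes. For telescopes and contexts, (1) is rule (L2). For $\Theta\to P$, part
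(2) identifies the values with the objects $M\in P$ in $u,\Theta$. These are the
terms of $\Theta\to P$ by (L3).
\end{proof}

From now on we identify these values with trees. Application of $\vec\xi.M$ to
$\theta$ is then the substitution $M[\theta]$.

\begin{lemma}\label{lem:sig}
The constants of the signature can be interpreted so that the following hold.
\begin{enumerate}
\item If $A$ and $N$ are an LF type and an LF term over $\Theta$, then at
$\theta\in\Theta$ their readings evaluate to $\R(A[\theta])$ and $N[\theta]$.
\item The values of $\LF_\tau$ are in natural bijection with the object types of
shape $\tau$. The value $A$ decodes to $\R A$, and its components act on tuples
by substitution.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed along the signature. By (1) for the earlier declarations, $\Theta_a$
and $A_o$ evaluate to $\R\Theta_a$ and $\R A_o$. We interpret $a$ by
$\theta\mapsto\R(a(\theta))$ and $o$ by $\eta o$. Then (1) follows by induction
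on LF derivations. For $H(\theta)$, we use that application is substitution. For
$\vec\xi.M$, we use Lemma~\ref{lem:rep}(2). For types and telescopes, we use the
defining equations of $\R$.

We prove (2) by induction on $\tau$. Suppose that the first $i-1$ components of a
value correspond to a telescope $\Theta$ and decode to $\R\Theta$. By
Lemma~\ref{lem:rep}(2), the $i$-th component is the same as a value of
$\LF_{\tau_i}$ over $\Theta$, that is, an object type of shape $\tau_i$ over
$\Theta$. It acts on tuples by substitution. In the same way, the last component
is a tuple in $\Theta_a$ over the whole telescope. These are the data of (L1).
\end{proof}

\subsection{Interpreting Contexts and Variables}

The values of $\ctx$ are the contexts $K$. We put $\refle m=(\gamma{:}\env(m))$,
and $\reify$ is the identity. If $\psi$ has the value $K$, then $\env\,\psi$ is
interpreted by $\R K$.

Combining the definition of $\Box$ with Lemma~\ref{lem:rep}(2), we obtain our
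description of contextual types:
\begin{quote}
A value of $[\psi\vdash X]$ at $w$ is the same as a value of $X$ at $w,\lock,K$
with $\gamma:=g_K$. We call the latter its \emph{body}.
\end{quote}
The body of $\bx{\gamma\vdash t}$ is the value of $t$ at $g_K$. If $c$ has the
body $v$, then $\ub c\,e$ evaluates to $v[e]$. In particular, the body of $c^+$
is the weakening of the body of $c$.

By Lemma~\ref{lem:sig}(2), the body of a value of $[\psi\vdash\LF_\tau]$ is an
object type $A$ in $w,\lock,K$. We interpret $\varepsilon$ by the empty context
and $\psi.A$ by $K,\xi{:}A$. The equations for $\env$ are then the defining
equations of $\R K$.

The values of $\Var(\psi,A)$ are the positions $p\in\Var(K,A)$. The normal type
is $\Var(K,A)$, the map $\refle$ is given by $\up$, and $\reify$ is the identity.
The constructors are interpreted by the nodes $\kw{top}$ and $\kw{pop}$. We
interpret $\var\,p$ by the value with body $\eta\,\kw{hd}(p)$. It denotes
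$\var\,|p|$, by induction on $p$. The two equations for $\var$ hold, because on
bodies they are the first two clauses of $\kw{hd}$.

Every value of $\ctx$ or $\Var$ is either $\refle m$ for a unique $m$, or the
result of applying a unique constructor to unique values. For $\Var$, rule (N3)
ensures that the indices of the value are those prescribed by the constructor.
So their eliminators are interpreted by recursion, exactly as for $\Nat$.

\subsection{Interpreting the Recursor}

By taking bodies, we identify the values of $\kw{Jdg}_a$ at $w$ with the triples
$(K,P,M)$, where $P$ has sort $a$ and $M\in P$ in $w,\lock,K$. We can now compute
the triples that occur in the branches.

\begin{lemma}\label{lem:node}
In the setting of $\kw{Step}(h)$, let $\psi$ have the value $K$. At $g_K$, let
$h$ have the value $\eta H$, and let its code have the value $\Theta\to P$ with
entries $\Theta_k\to P_k$. Then the values of $s$ correspond bijectively to the
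tuples $\theta=(\vec\xi_1.M_1,\dots,\vec\xi_r.M_r)\in\Theta$ in $w,\lock,K$.
Moreover, $\kw{node}(h,s)$ and $\kw{arg}_k(s)$ evaluate to
\[
 (K,\ P[\theta],\ H(\theta))\qquad\text{and}\qquad
 ((K,\Theta_k[\theta]),\ P_k[\theta],\ M_k).
\]
\end{lemma}
\begin{proof}
The tuple $\theta$ is the body of $s$, and it is the value of $\ub s\gamma$ at
$g_K$. Applying $\eta H$ to it gives $H(\theta)$. By Lemma~\ref{lem:sig}(2), the
components of the code evaluate to $P[\theta]$, $\Theta_k[\theta]$ and
$P_k[\theta]$. By induction on the length of $\Theta_k$, the context
$\psi.\Theta_k[\theta]$ therefore evaluates to $K,\Theta_k[\theta]$. Its generic
tuple binds $\gamma$ to $g_K$ and $\vec y$ to the $\eta$-expansions of
$\vec\xi_k$. At this tuple, $\theta_k\,\vec y$ evaluates to $M_k$.
\end{proof}

Fix values $C$ and $b$ of the motives and branches at $w$. We define a value
$F(K,P,M)$ of the semantic type $C\cdot(K,P,M)$ by recursion on the size of $M$,
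for all $K$ and $P$ at once. There are three cases.
\begin{enumerate}
\item Suppose $M=o(\theta)$. Let $s$ be the value with body $\theta$, and let
$j_1,\dots,j_r$ be the argument triples of Lemma~\ref{lem:node}. Put
\[
 F(K,P,M)=b_o\cdot K\cdot s\cdot F(j_1)\cdots F(j_r).
\]
\item Suppose $M=H(\theta)$, where $H$ is rigid but not an operator. Let $A$ be
the type of $H$ and $\tau\in S$ its shape. By Lemma~\ref{lem:heads},
$H=\kw{hd}(p)$ for a unique $p\in\Var(K,A)$. With $s$ and $j_k$ as before, put
\[
 F(K,P,M)=b_\tau\cdot K\cdot A\cdot p\cdot s\cdot F(j_1)\cdots F(j_r).
\]
\item Suppose $M$ is stuck. Put
$F(K,P,M)=\refle\,\rec(\reify C,\reify b;K,P,M)$.
\end{enumerate}

The recursion is well founded, since each $M_k$ is a proper subtree of $M$. In
the first two cases, (L4) says that $P$ is \emph{the same tree} as the result
type of the head instantiated by $\theta$. By Lemma~\ref{lem:node}, the triple
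$(K,P,M)$ is thus exactly the value of $\kw{node}(h,s)$. Hence the right-hand
side lies in the required semantic type.

\begin{theorem}[Soundness]\label{thm:sound}
The glued contexts, substitutions, types and terms form a model of the theory,
and the projection to $\II$ is a morphism of models.
\end{theorem}
\begin{proof}
It remains to check that $F$ interprets the recursor.

First, $F(j)$ denotes $\rec\,|j|$. We use induction on $M$. In cases (1) and (2),
this follows from equations~\eqref{eq:op} and~\eqref{eq:var} in $\II$. In case
(3), it holds because $\refle$ and $\reify$ preserve denotations.

Second, $F$ is natural in $w$. A morphism $\rho:w'\to w$ does not change which
case applies, by Lemma~\ref{lem:subst}(1) and its proof. It commutes with the
extraction of $\theta$ and of the $j_k$, and with the extraction of $p$ by
Lemma~\ref{lem:heads}. Naturality follows by induction on $M$, because
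application, $\refle$ and $\reify$ are natural.

Third, the interpretation is stable under substitution, since it is defined
pointwise from the values of the arguments.

Finally, by Lemma~\ref{lem:node}, the value of $\kw{node}(o,s)$ falls under case
(1) with the given $s$. The value of $\kw{node}(\ub{\var\,p}\gamma,s)$ falls
under case (2) with the given $A$, $p$ and $s$, by the uniqueness in
Lemma~\ref{lem:heads}. So~\eqref{eq:op} and~\eqref{eq:var} hold by the definition
of $F$.
\end{proof}

\section{Normalisation}\label{sec:norm}

Since $\II$ is initial, the projection has a section. So every context, type and
term of $\II$ has an interpretation $(-)^\bullet$, and definitionally equal terms
have equal interpretations.

To evaluate open terms, we define an element $\mathrm{id}_w\in|w|^\bullet(w)$
over the identity substitution, by recursion on $w$. The empty world has only one
such element, and $\mathrm{id}_{w,\lock}=\mathrm{id}_w$. For a declaration, we
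weaken $\mathrm{id}_w$ and extend it by $\refle x$, $\eta\xi$ or $\gamma$. The
last two make sense provided that the declared type evaluates at $\mathrm{id}_w$
to $\R A$ or $\R(\env(m))$, respectively. We call $w$ \emph{good} if
$\mathrm{id}_w$ is defined. Every context of $\II$ is built from the empty
context by extensions and locks. It is therefore $|w|$ for a good world $w$ with
only ordinary variables.

In a good world, we write $\sem t$ for $t^\bullet(\mathrm{id}_w)$, and $\sem J$
for $\sem{|J|}$ when $J$ is a tree. By naturality, evaluation commutes with
weakening.

\begin{lemma}\label{lem:stable}
For well-formed trees in a good world, the following hold.
\begin{enumerate}
\item $\sem m=\refle m$.
\item $\reify\sem n=n$.
\item Numerals, contexts, positions, objects, terms and tuples evaluate to
themselves, and $\sem H=\eta H$. An object type $A$ evaluates to $A$ as a code
and to $\R A$ as a type. A telescope $\Theta$ evaluates to $\R\Theta$, and
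$w,\Theta$ is good. For a context $K$, the world $w,\lock,K$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on derivations. In each case, the hypothesis shows
that the labels produced by $\refle$ and $\reify$ are the labels of the given
tree.

For (1), variables hold by the definition of $\mathrm{id}_w$. For applications,
\[
 \sem{m\,n}=\refle m\cdot\sem n=\refle(m\ \reify\sem n)=\refle(m\,n).
\]
Projections are similar. The value $\sem{\ub m}$ is the weakening of the value of
$m$ in $w^-$, which is $\refle\ub m$ by the definition of $\refle$ at $\Box$. For
$\kw{elim}(\vec n;m)$, the major premise evaluates to $\refle m$, so the neutral
clause applies, and $\reify\sem{\vec n}=\vec n$. For $\rec(\vec n;K,P,M)$, part
(3) shows that the argument evaluates to $(K,P,M)$. As $M$ is stuck, case (3) of
$F$ applies and returns $\refle$ of the given tree.

For (2), we have $\sem{\lambda x.n}\cdot\refle x=\sem n$ in the extended world,
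so $\reify\sem{\lambda x.n}=\lambda x.n$. Pairs, $()$, $\bx n$, $\kw{refl}$ and
normal types follow in the same way from the clauses for $\reify$. For
$\up(B;m)$, the hypothesis for $B$ identifies the semantic type $\sem B$ as a
base type with normal type $B$. At each such type, $\reify\refle m=\up(B;m)$. The
remaining normal forms are covered by (3), because $\reify$ is the identity on
them.

For (3), consider first telescopes and object types. By the hypothesis, each
entry evaluates to $\R$ of itself, so each successive extension of the world is
good. In the extended world, the identity element gives the variables the values
in the generic tuple. Natural families over a telescope are determined at that
tuple, as in the proof of Lemma~\ref{lem:rep}. This gives the claims for
$\Theta$ and $A$. It also shows that $\vec\xi.M$ evaluates to itself if $M$ does.
Contexts are treated in the same way, starting from
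$\sem m=(\gamma{:}\env(m))$ if they begin with an environment variable.

Object variables, environment variables and operators evaluate as claimed by
definition. For $\var(K,A,q;e)$, we have $\sem q=\up(\Var(K,A);q)$ and
$\sem e=e$. So the head evaluates to
\[
 \big(\eta\,\var(K,A,q;g_K)\big)[e]=\eta\,\var(K,A,q;e).
\]
Then $\sem{H(\theta)}=\eta H\cdot\theta=H(\theta)$. The nodes $\up$ follow from
(1). Tuples and the constructors of numerals and positions are immediate.
\end{proof}

\begin{theorem}[Normalisation]\label{thm:nf}
For every LF signature, every term and every type of the theory, in any context,
is definitionally equal to the denotation of exactly one normal form.
\end{theorem}
\begin{proof}
Write the context as $|w|$, where $w$ has only ordinary variables. The tree
$\reify\sem t$ is a normal form that denotes $t$. If $n$ also denotes $t$, then
$n=\reify\sem n=\reify\sem t$ by Lemma~\ref{lem:stable}. Types are terms of
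universes.
\end{proof}

\begin{corollary}\label{cor:dec}
Definitional equality of terms and of types is decidable. The formers of
function types, pair types and $\Box$ are injective and have disjoint images.
\end{corollary}
\begin{proof}
The theory is recursively axiomatised, so equality in $\II$ is semidecidable. The
rules for trees are finitary. Their side conditions are equalities in $\II$ or
decidable conditions on trees. We can therefore enumerate the pairs of a normal
form and an expression for its denotation. Given two terms, search for their
normal forms and compare these finite trees. Theorem~\ref{thm:nf} shows that the
search terminates and that the answer is correct.

The normal form of a function type, pair type or modal type has the corresponding
root, and its subtrees are the normal forms of the components. This gives the
second claim.
\end{proof}

These are the properties on which bidirectional type checking
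relies~\cite{Gra22}. Our last result says that the computations available under
the modality add no terms to the represented language.

\begin{theorem}[Canonicity and adequacy]\label{thm:adequacy}
The following hold.
\begin{enumerate}
\item Every closed term of type $\Nat$ equals $\kw{suc}^k\,0$ for exactly one
$k$. There is no closed term of type $\kw{Id}(\Nat,0,\kw{suc}\,0)$.
\item The closed terms of $\ctx$ are in bijection with the closed LF telescopes
whose variables have shapes in $S$.
\item For such a telescope $\Theta$ and an LF type $A$ over it, the map
$N\mapsto\bx{\Theta\vdash N}$ is a bijection from the canonical LF terms
$N\in A$ to the closed terms of $[\Theta\vdash A]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a world \emph{pure} if all its variables are object variables. We claim that
pure worlds have no neutrals. Otherwise, take a smallest neutral in any pure
world $w$. It is not a variable. An application, projection or $\kw{elim}$ node
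would contain a smaller neutral in $w$, and $\ub m$ would contain one in $w^-$.
So it is $\rec(\vec n;K,P,M)$. By minimality, $K$ has no environment variable, so
$w,\lock,K$ is pure. Since $M$ is stuck, it is either $\up(P;m)$ or has a head
$\var(K',A,q;e)$. Then $m$ or $q$ is a smaller neutral in a pure world. This
proves the claim.

For (1), the value of a closed number is thus a numeral without $\up$. A closed
value of the identity type could only be $\kw{refl}$, but $0$ and $\kw{suc}\,0$
are different values.

The claim also shows that object types and terms in pure worlds contain no node
$\up$ or $\var$. They are therefore LF expressions, typed by (L1)--(L4). A closed
term of $\ctx$ is denoted by its value, which gives surjectivity in (2). A closed
term $t$ of $[\Theta\vdash A]$ equals $\bx{\Theta\vdash N}$, where $N$ is the body
of $\sem t$ in the pure world $\lock,\Theta$. This gives surjectivity in (3).
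Injectivity holds in both cases by Lemma~\ref{lem:stable}(3).
\end{proof}

\section{Connection with Hofmann's Presheaf Model}\label{sec:hofmann}

The model of Section~\ref{sec:model} contains the usual model of HOAS as the
special case without neutrals. Let $\DD$ be the category of closed LF telescopes,
with tuples as morphisms. Presheaves on $\DD$ model Martin-L\"of type theory with
universes and equality reflection~\cite{Hof97,HS97}.

\begin{proposition}\label{prop:hofmann}
Presheaves on $\DD$ form a model of the theory in which $\Box$ takes closed
elements. In particular, the theory remains consistent if we add equality
reflection and function extensionality.
\end{proposition}
\begin{proof}
Let $\Gamma,\lock$ be the constant presheaf on the set of connected components
$[\sigma]$ of the category of elements of $\Gamma$. For a type $X$ over it, put
$(\Box X)(\Theta,\sigma)=X(\cdot,[\sigma])$, with identities as restriction maps.
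The empty telescope is terminal in $\DD$. So a term of $X$ is a choice of an
element of $X(\cdot,z)$ for each component $z$, and so is a term of $\Box X$.
This bijection is natural in $\Gamma$.

Interpret an atom by its LF objects. The proofs of Lemmas~\ref{lem:rep}
and~\ref{lem:sig} apply to $\DD$, with denotations, $\refle$ and $\reify$
omitted. Interpret $\ctx$ by the constant presheaf of telescopes with shapes in
$S$, $\env$ by tuples, and $\Var$ by positions without $\up$. The elements of
$\kw{Jdg}_a$ are then LF triples $(\Theta,P,M)$, and restriction acts trivially
on them. None of these objects is stuck. The first two cases of $F$ therefore
define the recursor, and the proof of Theorem~\ref{thm:sound} gives naturality
and the equations.
\end{proof}

Here $\Box$ is the modality $\flat$ of~\cite{HPS22}. With dependent signatures, a
recursive call need not preserve closedness of the indices. This is why the index
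$\iota$ of our recursor is itself a contextual object, whereas the recursor for
typed terms in~\cite{HPS22} takes closed indices. Their translation of
\textsc{Cocon} into dependent intuitionistic K assumes a universe of contexts.
The type $\ctx$ with its family $\env$ provides one, for contexts with shapes in
$S$.

\section{Conclusion}

We have shown that HOAS and dependent induction can share the function space of
a type theory with universes, without any loss of normalisation, decidable
equality or adequacy. This holds for all LF signatures. The proof uses the
presheaf semantics of HOAS inside the normalisation argument: contexts are
representable, so a normal form at a generic argument determines a semantic
function.

The result has three limits. The modality is that of K, and we have not treated
a counit $\Box X\to X$ or the other axioms of S4. Each instance of the theory
fixes a finite set of shapes for the variables in its contexts. Finally,
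signatures contain no equations, so the represented languages are taken up to
renaming of bound variables and not up to their own conversion. Removing the last
restriction would allow induction over the normal forms of a represented type
theory, and seems the most interesting next step.

\end{document}
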